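# The exact price of privacy in principal component analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal privacy–accuracy trade-off for high-dimensional PCA, including the constant. For data in the unit ball of $\mathbb R^p$ with eigengap $g$, under truncated concentrated differential privacy at level $\mu$, the minimax squared error of the top-$k$ subspace over all mechanisms is
$$(1+o(1))\,\frac{k}{1+4\mu^2g^2/p},$$
uniformly in $g$. It is attained by a polynomial-time mechanism that is private on every input and needs no knowledge of the spectrum. This mechanism strictly dominates the exponential mechanism for every limiting spectrum, which answers the Pareto-optimality question of Yun and Dudeja. Under untruncated concentrated privacy the answer changes: for $k=1$ and $\mu^2g^2/p\le1.25$ it is $\exp(-\mu^2g^2/p)$. We also find the exact private minimax constant in the spiked covariance model. It is governed by Huber's equation from robust statistics.

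## 1. Introduction

### 1.1 Setting

A dataset $X$ is a finite multiset in the unit ball of $\mathbb R^p$. Neighbouring datasets differ by adding or removing one point. Let $S=\sum_{x\in X}xx^\top$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and eigenvectors $u_i$. Put
$$U=(u_1,\dots,u_k),\qquad P=UU^\top,\qquad \operatorname{gap}X=\lambda_k-\lambda_{k+1}.$$
A mechanism outputs a rank-$k$ orthogonal projector $\hat P$, with loss
$$\ell=\tfrac12\|\hat P-P\|_F^2=\sum_{j\le k}\|(I-\hat P)u_j\|^2 .$$

Let $D_\alpha$ be the Rényi divergence between the output laws on two neighbours, in either order. We use four privacy notions at level $\mu$, each required for all neighbours. Each implies the next.

- **GDP** [DRS]: distinguishing the neighbours is at least as hard as distinguishing $N(0,1)$ from $N(\mu,1)$.
- **zCDP** [BS]: $D_\alpha\le\alpha\mu^2/2$ for all $\alpha>1$.
- **tCDP up to order $\omega$** [BDRS]: $D_\alpha\le\alpha\mu^2/2$ for $1<\alpha\le\omega$.
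- **KL-privacy**: the Kullback–Leibler divergence is at most $\mu^2/2$.

All limits are as $p\to\infty$. The rank $k$ is fixed, and so is $\mu$ except in Theorem 5.

### 1.2 Previous results

**Rates.** Dwork, Talwar, Thakurta and Zhang [DTTZ] obtained error $\tilde O(p/g^2)$ on datasets with gap $g$; see also [GG]. Fingerprinting lower bounds [DTTZ, PTU] show that the scale $\sqrt p$ is correct up to logarithms. Refinements exploit all the eigengaps [MV] or incoherence [dON, NEN]. For i.i.d. Gaussian data, optimal rates are known up to logarithmic factors [LKJO, CXZ, DS].

**Exact asymptotics.** Yun and Dudeja [YD] computed the exact limiting error and privacy loss of the exponential mechanism at the critical scale $g\asymp\sqrt p$. Their privacy measure, the *AGDP loss*, is asymptotic and data-dependent. It is at most $\mu$ along a sequence of datasets if the GDP bound and each fixed-order Rényi bound hold in the limit for neighbours of those datasets. They leave open whether the mechanism is Pareto-optimal and whether lower bounds hold for this notion. They also note that calibrating the noise to a data-dependent loss can itself leak information.

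To our knowledge, no earlier lower bound for private PCA has the correct constant. Related optimality results for Gaussian noise restrict the competitors to additive [DSZ, WBP] or unbiased [NT] mechanisms.

### 1.3 New results

Write $\kappa=\mu^2g^2/p$ and $\omega_*=\sqrt p/\log^5p$.

**Theorem 1 (minimax risk).** *Uniformly in $g>0$ and $1<\omega\le\omega_*$,*
$$\inf_{\text{tCDP up to order }\omega}\ \ \sup_{\operatorname{gap}X\ge g}\mathbb E\,\ell=(1+o(1))\,\frac{k}{1+4\kappa}.$$
*The lower bound holds for all KL-private mechanisms. If $\kappa\to\infty$, the same value is attained under exact GDP.*

The upper bound holds dataset by dataset. For $j\le k$ define
$$R_j=\sum_{i>k}\frac{u_iu_i^\top}{\lambda_j-\lambda_i},\qquad T_j=\frac{\|R_j\|_F^2}{4\mu^2},\qquad T_j^+=T_j+\frac{k}{4\mu^2(\lambda_j-\lambda_{k+1})^2}.$$

**Theorem 2 (the mechanism).** *There is a polynomial-time mechanism, with parameters $p,k,\mu$ only, that has the following properties for large $p$.*

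1. *It is tCDP up to order $\omega_*$.*
2. *Uniformly over neighbours, its two output laws are within $o(1)$ in total variation of a pair satisfying the GDP bound.*
3. *Uniformly over $X$ with $\operatorname{gap}X\ge2\sqrt p/\log p$,*
$$\mathbb E\|(I-\hat P)u_j\|^2\le(1+o(1))\frac{T_j^+}{1+T_j^+}+(\operatorname{gap}X)^{-3}.$$

By parts 1 and 2, its AGDP loss is at most $\mu$ along every sequence of datasets.

The dependence on the whole spectrum is also optimal. Let $B_m(X)$ be the set of datasets obtained by adding at most $m$ points to $X$. Call a mechanism *covariance-based* if it sees only $S$ and $|X|$. Examples are the exponential mechanism, Gaussian input perturbation, and the mechanism of Theorem 2.

**Theorem 3 (optimality for each spectrum).** *Let $X=X_p$ satisfy $\lambda_1=O(\operatorname{gap}X)$, and compute $T_j$ from $X$.*

*(a) Suppose $\operatorname{gap}X\asymp\sqrt p$. Let $\mathcal X$ consist of all orthogonal images of members of $B_k(X)$. Every covariance-based mechanism that is KL-private on $\mathcal X$ has*
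$$\sup_{\mathcal X}\mathbb E\,\ell\ge\sum_{j\le k}\frac{T_j}{1+T_j}-o(1).$$

*(b) Suppose $\sqrt p\ll m\ll\operatorname{gap}X$. Every mechanism that is KL-private on $B_m(X)$ has*
$$\sup_{B_m(X)}\mathbb E\,\ell\ge(1-o(1))\sum_{j\le k}T_j.$$

Theorem 2 attains both bounds. Indeed, by Weyl's inequality, $T_j^+=(1+o(1))T_j(X)$ throughout these classes.

In the model of [YD], $n=|X|\sim\theta p^{3/2}$. The top eigenvalues of $pS/n$ converge to $\gamma_1\ge\dots\ge\gamma_k>\gamma_{k+1}$, and the rest have limiting law $\pi$. Put
$$H_j=\int\frac{d\pi(t)}{\gamma_j-t},\qquad K_j=\int\frac{d\pi(t)}{(\gamma_j-t)^2},\qquad \Delta_j=\gamma_j-\gamma_{k+1}.$$
For a parameter $\beta>H_k$, they prove that the exponential mechanism has limiting error $H_j/\beta$ on $u_j$ and an explicit AGDP loss, which we call $\mu_\beta$.

**Corollary (the Pareto frontier).** *Consider covariance-based mechanisms with AGDP loss at most $\mu$ on all dataset sequences with these limits. Their best worst-case limiting error is*
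$$\sum_{j\le k}\frac{K_j}{K_j+4\mu^2\theta^2}.$$
*The exponential mechanism is not on this frontier for any $\beta>H_k$. At $\mu=\mu_\beta$, our mechanism has limiting error at most $H_j/(\beta+H_j/2)$ on each $u_j$.*

For $k=1$ and $\beta\to\infty$, the formula of [YD] gives $\mu_\beta^2\sim\beta/(4\Delta_1\theta^2)$. The ratio of the two errors then tends to $H_1/(\Delta_1K_1)$, which can be arbitrarily large. Also, the exponential mechanism cannot correlate with $u_k$ unless its squared privacy loss is at least $K_k/(2\theta^2)$. The optimal frontier has no such threshold.

The truncation of the Rényi order in Theorem 1 cannot be removed.

**Theorem 4 (untruncated privacy).** *Let $k=1$ and $\mu^2g^2/p\to\kappa\in(0,\infty)$. Let $s(\kappa)$ solve*
$$\kappa=\max_{0\le a\le1}\big[a^2\log(1+s)+a(1-a)s\big].$$
*The minimax risk $\mathcal R$ over zCDP mechanisms and datasets with gap at least $g$ satisfies*
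$$\max\Big(e^{-\kappa},\frac1{1+4\kappa}\Big)-o(1)\le\mathcal R\le\frac1{1+s(\kappa)}+o(1).$$
*In particular, $\mathcal R\to e^{-\kappa}$ whenever $e^\kappa\le1+2\kappa$, that is, for $\kappa\le1.256\ldots$*

The last result concerns population PCA. Here points are arbitrary vectors of $\mathbb R^p$, and privacy is still required on every input. Let $\xi\sim N(0,1)$, with distribution function $\Phi$.

**Theorem 5 (spiked covariance model).** *Let $x_1,\dots,x_n$ be i.i.d. $N(0,I+\lambda vv^\top)$, with $\|v\|=1$ and $\lambda>0$ fixed and known. Let $\mu=\mu_p\le1$, $n\mu/p\to\infty$ and $\log n=o(p)$. Define $c>0$ by*
$$\frac{\mathbb E(|\xi|-c)_+}{c}=\frac{p}{n\mu^2}.$$
*Under each of the four privacy notions,*
$$\inf_{\hat v}\sup_v\mathbb E\sin^2\angle(\hat v,v)=(1+o(1))\,\frac{p(1+\lambda)}{n\lambda^2}\cdot\frac1{2\Phi(c)-1}.$$

The first factor is the non-private risk. The equation for $c$ is Huber's [H], with contamination odds $p/(n\mu^2)$. When these odds diverge, the risk is asymptotic to $\frac\pi2\frac{(1+\lambda)p^2}{\lambda^2n^2\mu^2}$.

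**What is not settled.** We do not know whether Theorem 3(a) extends to mechanisms that inspect individual points. For $\kappa>1.256\ldots$, the bounds of Theorem 4 differ, by a factor of at most $4/3$ in $\kappa$. Theorem 5 does not cover $n\asymp p$, and its initial estimator is not computationally efficient. We have not optimized the $o(1)$ terms.

**Sources of ideas.** The mechanism builds on propose–test–release [DL, DTTZ], Gaussian noise with data-dependent covariance [BGSUZ], and noise with doubly exponential tails [BDRS]. The lower bounds are fingerprinting or score arguments [BUV, CWZ] run through mutual information; compare [RZ, L, ACC]. We also use Hunt–Stein symmetrization, the packing method [HT, BS], and Le Cam's one-step estimator. A related local refinement for private PCA appears in [DS].

## 2. Two lemmas

The letter $C$ denotes constants independent of $p$. For a random vector $F$, write $\|F\|_{L^2}^2=\mathbb E\|F\|^2$.

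**Lemma 1.** *Let $z$ be a standard Gaussian vector in a subspace of $\mathbb R^p$, independent of a random variable $\eta$. Run a KL-private mechanism on $X(\eta)\cup\{x(z,\eta)\}$. Then for every vector $F=F(\hat P,\eta)$,*
$$|\mathbb E\langle z,F\rangle|\le\mu\|F\|_{L^2}.$$
*Moreover, $\mathbb E\,z^\top\hat Pz\le2\mu^2+2k$.*

*Proof.* The output law on $X(\eta)$ does not depend on $z$. Hence the conditional mutual information of $z$ and $\hat P$ given $\eta$ is at most $\mu^2/2$. Let $z'$ be an independent copy of $z$. The Donsker–Varadhan inequality gives
$$\mathbb Ef(z,\hat P,\eta)\le\mu^2/2+\mathbb E\log\mathbb E_{z'}e^{f(z',\hat P,\eta)}.$$
Take $f=t\langle z,F\rangle$. The last term is at most $t^2\|F\|_{L^2}^2/2$, and optimizing over $t\in\mathbb R$ gives the first claim. For the second, take $f=z^\top\hat Pz/4$, for which the last term is at most $(k/2)\log2$. ∎

**Lemma 2.** *Let a symmetric matrix $S$ have gap $g>0$, and let $E$ be symmetric with $\|E\|\le g/4$. The top-$k$ eigenspace of $S+E$ is the column space of $U+Z$, where $U^\top Z=0$ and*
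$$Z_j=R_jEu_j+O(\|E\|^2/g^2).$$
*Its projector $P'$ satisfies $\|P'-P\|=O(\|E\|/g)$ and $(I-P)P'u_j=R_jEu_j+O(\|E\|^2/g^2)$.*

*Proof.* The Davis–Kahan theorem gives $\|P'-P\|\le4\|E\|/(3g)\le1/3$. So $Z$ exists and $\|Z\|\le2\|E\|/g$. Put $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$. Invariance of the column space of $U+Z$ under $S+E$ says
$$Z\Lambda-SZ=(I-P)EU+(I-P)EZ-ZU^\top E(U+Z).$$
Apply $R_j$ to column $j$ and use $\|R_j\|\le1/g$. Finally, $(I-P)P'U=Z(I+Z^\top Z)^{-1}$. ∎

## 3. The optimal mechanism

Put
$$h=\frac{\sqrt p}{\log p},\qquad\sigma=\frac{\sqrt p}{\log^4p},\qquad\nu=\mu\big(1-(\log p)^{-1/2}\big).$$
The matrix $\min(S,\tau)$ is obtained by capping the eigenvalues of $S$ at $\tau$.

1. Let $U$ be any orthonormal basis of the top-$k$ eigenspace, breaking ties by a fixed rule. Put $M=U^\top SU$. Draw $\Xi=(\Xi_1,\Xi_2)\in\mathrm{Sym}_k\times\mathbb R$ with density proportional to $e^{-V}$, where $V=\exp(\|\Xi\|/\sigma)$ and $\|\Xi\|^2=\|\Xi_1\|_F^2+\Xi_2^2$. Set $\tilde M=M+\Xi_1$ and $\tau=\lambda_{k+1}+\Xi_2$.
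2. If $\lambda_{\min}(\tilde M)<\tau+h$, abort and output a uniformly random projector.
3. Otherwise define $\mathcal L(Y)=Y\tilde M-\min(S,\tau)Y$ on $p\times k$ matrices. With $G$ a standard Gaussian matrix, output the projector onto the columns of
$$Y=U+\frac1{2\nu}\mathcal L^{-1}G.$$

In step 3, $\mathcal L$ is self-adjoint and $\mathcal L\succeq h$. For $Q\in O(k)$, replacing $(U,\Xi_1,G)$ by $(UQ,Q^\top\Xi_1Q,GQ)$ replaces $Y$ by $YQ$. So the output law does not depend on the basis, and we may choose bases to suit each pair of neighbours.

### 3.1 Sensitivity

**Lemma 3.** *Let $S'=S+xx^\top$ with $\|x\|\le1$, and let primes refer to $S'$. Put $\tau_0=\lambda'_{k+1}$ and $\delta=1/\max(1,\operatorname{gap}X,\operatorname{gap}X')$. The bases can be chosen so that $\|M'-M\|_F\le3$, $\|U'-U\|_F\le\sqrt{2k}\,\delta$, and*
$$\|(U'-U)M'-\min(S,\tau_0)(U'-U)\|_F\le\tfrac12+2\delta.\tag{1}$$

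*Proof.* By the singular value decomposition, choose bases so that $\Gamma=U^\top U'$ is symmetric positive semidefinite. Put $W=(I-P)U'$ and $W'=(I-P')U$. Then $W^\top W=W'^\top W'=I-\Gamma^2$ and $\|W\|=\|P-P'\|$.

Projecting the identities $S'U'=U'M'$ and $SU=UM$ gives
$$WM'-SW=(I-P)xx^\top U',\tag{2}$$
$$W'M-S'W'=-(I-P')xx^\top U,\qquad \Gamma M'-M\Gamma=U^\top xx^\top U'.$$
By interlacing, $\lambda_{k+1}\le\tau_0\le\lambda_k\le\lambda'_k$. In eigenbases, the left side of (2) multiplies entry $(i,j)$ of $W$ by $\lambda'_j-\lambda_i$, where $j\le k<i$. This factor is at least $\lambda'_j-\tau_0\ge0$, and at least each of the two gaps. Hence $\|W\|\le\delta$ and $\|W(M'-\tau_0)\|_F\le1$. In the same way, $\|W'(M-\tau_0)\|_F\le1$.

Since $I-\Gamma=(I+\Gamma)^{-1}W^\top W=(I+\Gamma)^{-1}W'^\top W'$, it follows that
$$\|(I-\Gamma)(M'-\tau_0)\|_F\le\delta,\qquad\|(I-\Gamma)(M-\tau_0)\|_F\le\delta.$$
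The identity
$$M'-M=(\Gamma M'-M\Gamma)+(I-\Gamma)(M'-\tau_0)-(M-\tau_0)(I-\Gamma)$$
now gives the first claim. The second follows from $\|U'-U\|_F^2=2\operatorname{Tr}(I-\Gamma)\le2\|W\|_F^2$.

Finally, $U'-U=W-U(I-\Gamma)$ and $\min(S,\tau_0)=\tau_0P+S(I-P)$. So the matrix in (1) equals $(WM'-SW)-U(I-\Gamma)(M'-\tau_0)$. By (2), its norm is at most
$$\|(I-P)x\|\,(\|Px\|+\delta)+\delta\le\tfrac12+2\delta.\qquad∎$$

### 3.2 Privacy

Fix two neighbours and the bases from Lemma 3. We compare the joint laws of $(\tilde M,\tau,Y)$, in either order, with $Y$ blank after an abort. Let $\Xi$ and $V$ refer to the first law.

**Step 1 of the mechanism.** The two centres are at distance at most $4$. So the log-likelihood ratio is at most $(e^{4/\sigma}-1)V\le5V/\sigma$.

**Step 3 of the mechanism.** Condition on $(\tilde M,\tau)$. After an abort the two conditional laws agree. Otherwise they are
$$N\big(U,(2\nu\mathcal L)^{-2}\big)\quad\text{and}\quad N\big(U',(2\nu\mathcal L')^{-2}\big).$$
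For any 1-Lipschitz function $f$,
$$\|f(S)-f(S')\|_F^2=\sum_{i,j}(f(\lambda_i)-f(\lambda'_j))^2\langle u_i,u'_j\rangle^2\le\|S-S'\|_F^2\le1.$$
Thus $\|\mathcal L-\mathcal L'\|_F\le\sqrt k$. Also $\|\tilde M-M'\|+|\tau-\tau_0|\le2\|\Xi\|+4$. By Lemma 3, both $\|\mathcal L(U'-U)\|_F$ and $\|\mathcal L'(U'-U)\|_F$ are at most $\frac12+C\delta(1+\|\Xi\|)$.

After whitening the first Gaussian, the pair becomes $N(0,I)$ and $N(b,I+J)$, with
$$\|b\|\le\nu\big(1+C\delta(1+\|\Xi\|)\big),\qquad\|J\|_F\le C/h.$$
For $\alpha\le\omega_*$ we have $\alpha\|J\|=O(\log^{-4}p)$. The Rényi divergence of this pair is
$$\frac\alpha2b^\top(I+\alpha J)^{-1}b+\frac{\alpha\log\det(I+J)-\log\det(I+\alpha J)}{2(\alpha-1)}\le\frac{\alpha\|b\|^2}{2(1-\alpha\|J\|)}+\alpha\|J\|_F^2.$$
Here we used $\alpha\log(1+t)-\log(1+\alpha t)\le2\alpha(\alpha-1)t^2$ for $\alpha|t|\le1/2$, which follows by differentiating in $t$.

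There are two cases.

- If $\|\Xi\|\le h/\log p$, then passing step 2 forces the first dataset to have gap at least $h/2$. So $\|b\|\le\nu(1+C/\log p)$.
- If $\|\Xi\|>h/\log p=\sigma\log^2p$, the divergence is at most $C\omega_*(1+\|\Xi\|)^2$. This is at most $V/\sigma$ for large $p$.

In both cases the conditional divergence is at most $\frac{\alpha\nu^2}2(1+C/\log p)+V/\sigma$.

**Composition.** Combining the two steps,
$$D_\alpha\le\frac{\alpha\nu^2}2\Big(1+\frac C{\log p}\Big)+\frac1{\alpha-1}\log\mathbb E\,e^{6(\alpha-1)V/\sigma}.$$
The number $\mathbb Ee^{V/2}$ is finite and depends only on $k$. Since $12(\alpha-1)/\sigma\le1$, Jensen's inequality bounds the last term by $C/\sigma$. By the choice of $\nu$, we get $D_\alpha\le\alpha\mu^2/2$. This proves part 1 of Theorem 2.

For part 2, modify the second law in three ways:

- give it the same law of $(\tilde M,\tau)$ as the first;
- replace its covariance $I+J$ by $I$;
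- make it agree with the first law on $\{\|\Xi\|>h/\log p\}$.

By Pinsker's inequality and the tail of $\Xi$, each change costs $o(1)$ in total variation. What remains is a mixture, with common weights, of Gaussian shifts of size at most $\mu$. Such a pair satisfies the GDP bound.

### 3.3 Accuracy

Let $g=\operatorname{gap}X\ge2h$, and take $U$ to be the eigenbasis. Markov's inequality for $e^{V/2}$ gives
$$\mathbb P(\|\Xi\|>g/\log p)\le C\exp\big(-\tfrac12e^{g/(\sigma\log p)}\big)\le g^{-3}.$$
Condition on a value of $\Xi$ outside this event. Then there is no abort.

Put $\mathcal L_*(Y)=Y\Lambda-\min(S,\lambda_{k+1})Y$. We have $\mathcal L_*\succeq g$ and $\|\mathcal L-\mathcal L_*\|\le2g/\log p$. So $\|\mathcal L_*\mathcal L^{-1}\|\le1+o(1)$, which means $\mathcal L^{-2}\preceq(1+o(1))\mathcal L_*^{-2}$.

Therefore column $j$ of $Y$ is $u_j+z_j$, where $z_j$ is centred and $\mathbb E\|z_j\|^2\le(1+o(1))T_j^+$. This column lies in the range of $\hat P$, so
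$$\mathbb E\|(I-\hat P)u_j\|^2\le\mathbb E\Big\|u_j-\frac{u_j+z_j}{1+T_j^+}\Big\|^2\le(1+o(1))\frac{T_j^+}{1+T_j^+}.$$
This completes the proof of Theorem 2. ∎

On datasets with gap at least $g$ we have $T_j^+\le1/(4\kappa)$. This gives the tCDP upper bound in Theorem 1 when $g\ge2h$. When $g<2h$, we have $\kappa=o(1)$, and the bound $\ell\le k$ suffices.

### 3.4 Exact GDP when $\kappa\to\infty$

Put $\delta=\kappa^{-1/10}$, $\mu_0=\delta\mu$ and $\mu_1^2=\mu^2-\mu_0^2$.

First release $\tilde S=S+W$, where $W$ is symmetric with density proportional to $\exp(-\mu_0^2\|W\|_F^2/2)$. Let tildes refer to $\tilde S$. Next release
$$Y=(I-\tilde P)S\tilde U+G/(2\mu_1).$$
This query has sensitivity $\sup_x\|(I-\tilde P)x\|\|\tilde Px\|\le1/2$. The two releases together are $\mu$-GDP by composition [DRS]. Output the span of the vectors $\tilde u_j+\tilde R_jY_j$.

Suppose $\|W\|\le\delta g$. Apply Lemma 2 to $\tilde S$ with $E=-W$, noting that $\tilde R_jE\tilde u_j=\tilde R_jS\tilde u_j$. The true subspace has orthonormal basis $(\tilde U+Z)(I+Z^\top Z)^{-1/2}$, so $\ell\le\sum_j\|Z_j-\tilde R_jY_j\|^2$. Averaging over $G$ bounds this by
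$$\frac{kp}{4\mu_1^2(1-2\delta)^2g^2}+\frac{C\|W\|^4}{g^4}.$$
We have $\mathbb E\|W\|^4\le Cp^2/\mu_0^4$. So the mean of the second term and $\mathbb P(\|W\|>\delta g)$ are both $O(\delta^{-8}\kappa^{-2})=o(1/\kappa)$. The risk is at most $(1+o(1))k/(4\kappa)$. ∎

## 4. Lower bounds

Each hard dataset contains points at angle about $45^\circ$ to a leading eigenvector. These are the points for which the constant $1/2$ in (1) is attained.

### 4.1 Theorem 1 for bounded $\kappa$

By passing to subsequences, we may assume that $\kappa$ converges in $[0,\infty]$. The infinite case is treated in §4.2. The minimax risk is nonincreasing in $g$, so the zero case follows from the positive ones. Assume, then, that the limit is finite and positive.

Fix $\varepsilon>0$ and let $m=\lceil2(1+\varepsilon)g\rceil\asymp\sqrt p$. Take independent $N(0,I_p)$ vectors $v_j$ and $z_{ji}$, for $j\le k$ and $i\le m$. The dataset consists of the unit vectors in the directions $v_j+z_{ji}$.

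With probability tending to one, the following hold: all $\|v_j+z_{ji}\|^2=(2+o(1))p$; the matrix of the $z_{ji}$ has norm $O(\sqrt p)$; and the $v_j/\sqrt p$ are asymptotically orthonormal. Hence
$$\frac{2S}m=\frac1p\sum_jv_jv_j^\top+o(1)=P+o(1)$$
in operator norm, and $\operatorname{gap}X\ge g$. With $q_j=\mathbb E\,v_j^\top\hat Pv_j/p$, the worst-case risk is therefore at least $\sum_j(1-q_j)-o(1)$.

Fix $j$ and drop it from the notation. The vector $\zeta=v-\sum_iz_i\sim N(0,(m+1)I)$ is uncorrelated with each $v+z_i$. So it is independent of these vectors and $\hat P$ jointly. Moreover,
$$v=\frac{\zeta+\sum_i(v+z_i)}{m+1}.$$
Put $A=\hat P-qI$. Then
$$\mathbb E\langle\zeta,Av\rangle=\operatorname{Tr}A=k-qp,\qquad\mathbb E\langle v,Av\rangle=0,\qquad\mathbb E\|Av\|^2=pq(1-q).$$
Apply Lemma 1 to each $z_i$, with $\eta$ consisting of all the other Gaussian vectors:
$$qp-k=\sum_i\mathbb E\langle z_i,Av\rangle\le m\mu\sqrt{pq(1-q)}.$$
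Thus $1-q\ge(1+m^2\mu^2/p)^{-1}-o(1)$. Since $m^2\mu^2/p=4(1+\varepsilon)^2\kappa+o(1)$, letting $\varepsilon\to0$ gives the bound. ∎

### 4.2 Theorem 3(b), and Theorem 1 for $\kappa\to\infty$

Write $g=\operatorname{gap}X$. After shrinking $m$, we may assume that we can add $km$ points, where $\sqrt p\ll m\ll p$ and $m^2\ll g\sqrt p$.

Since $\lambda_1=O(g)$, we have $\|R_j\|_F\asymp\sqrt p/g$. So $D_j=R_j/\|R_j\|_F$ has operator norm $O(p^{-1/2})$.

Fix $\varepsilon\in(0,1)$ and put $b^2=1/(2+2\varepsilon^2)$. With $v_j,z_{ji}$ as before, add to $X$ the points
$$x_{ji}=b\big(u_j+D_j(\varepsilon v_j+z_{ji})\big),$$
rescaled into the unit ball if necessary. By Gaussian concentration, the probability of any rescaling is $e^{-\Omega(p)}$.

Let $E=\sum x_{ji}x_{ji}^\top$, so that $\|E\|\le km$, and let $P'$ be the new true projector. Without rescaling,
$$R_jEu_j=A_jv_j+b^2R_jD_j\sum_iz_{ji},\qquad A_j=b^2m\varepsilon R_jD_j.$$
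Put $e_j=(I-P)P'u_j-A_jv_j$. In all cases $\|e_j\|\le C(m/g)(1+\|v_j\|)$, so the rescaling event is negligible. Lemma 2 gives
$$\|e_j\|_{L^2}\le C\big(\sqrt m/g+m^2/g^2\big)=o\big(\sqrt{T_j}\big).$$

Put $F_j=(I-P)\hat Pu_j-A_jv_j$. The vector $\zeta_j=\varepsilon\sum_iz_{ji}-v_j$ is uncorrelated with each $\varepsilon v_j+z_{ji}$, hence independent of $\hat P$. By Lemma 1 and Cauchy–Schwarz,
$$b^2m\varepsilon\|R_j\|_F=\operatorname{Tr}A_j=\mathbb E\langle\zeta_j,F_j\rangle\le(\varepsilon m\mu+\sqrt p)\,\|F_j\|_{L^2}.$$
As $m\gg\sqrt p$, this gives $\|F_j\|_{L^2}\ge(1-o(1))\sqrt{T_j}/(1+\varepsilon^2)$. Finally,
$$\tfrac12\|\hat P-P'\|_F^2\ge\|(I-P)(\hat P-P')U\|_F^2=\sum_j\|F_j-e_j\|^2.$$
Letting $\varepsilon\to0$ proves Theorem 3(b).

For Theorem 1 with $\kappa\to\infty$, choose $\sqrt p\ll m\ll g$. Let $X$ contain $\lceil g\rceil+m$ copies of each of $k$ orthonormal vectors. Every member of $B_m(X)$ has gap at least $g$, and $T_j=(1+o(1))/(4\kappa)$. This completes the proof of Theorem 1. ∎

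### 4.3 Theorem 3(a)

Symmetrize the mechanism: apply a Haar orthogonal matrix to the data, run the mechanism, and undo the rotation on the output. By convexity of KL divergence, this preserves KL-privacy on $\mathcal X$. It does not increase the worst-case risk. So we may assume the mechanism is orthogonally equivariant.

Take independent $z_j\sim N(0,I-P)$ and add the $k$ points
$$x_j=\frac1{\sqrt2}\Big(u_j+\frac{R_jz_j}{\|R_jz_j\|}\Big).$$
Let $S'$ and $P'$ refer to the new dataset, and let $N=\mathbb E[\hat P\mid z_1,\dots,z_k]$. The reflection $2P'-I$ fixes $S'$. Since the mechanism is equivariant and covariance-based, $N$ commutes with $P'$. Therefore
$$\langle z_j,Nu_j\rangle=\langle P'z_j,Nu_j\rangle+\langle Nz_j,(I-P')u_j\rangle.\tag{3}$$

Write $g=\operatorname{gap}X\asymp\sqrt p$. Since $0\preceq N\preceq I$, Lemma 1 gives $\mathbb E\|Nz_j\|^2\le\mathbb E\,z_j^\top\hat Pz_j\le C$. Also $\|P'-P\|=O(1/g)$. So the last term of (3) has mean $o(1)$.

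Next, Lemma 2 gives, for $l\le k$,
$$\langle u_l,P'z_j\rangle=\frac{\langle R_l^2z_l,z_j\rangle}{2\|R_lz_l\|}+O(\|z_j\|/g^2).$$
For $l\ne j$, the main term is $O(1/g)$ in $L^2$ by independence. For $l=j$, it equals $\|R_jz_j\|/2$, which is $\mu\sqrt{T_j}+o(1)$ in $L^2$. Moreover, $\|(I-P)P'z_j\|\le\|P'-P\|^2\|z_j\|$. Hence $P'z_j=\mu\sqrt{T_j}\,u_j+o(1)$ in $L^2$.

Put $q_j=\mathbb E\,u_j^\top\hat Pu_j$. Take expectations in (3), and use $z_j\perp u_j$ and Lemma 1:
$$\mu\sqrt{T_j}\,q_j+o(1)=\mathbb E\langle z_j,(\hat P-q_jI)u_j\rangle\le\mu\sqrt{q_j(1-q_j)}.$$
So $q_j\le1/(1+T_j)+o(1)$. The average risk is $\sum_j(1-q_j)+o(1)$, which proves the claim. ∎

### 4.4 The Corollary

In the model of [YD], $T_j\to K_j/(4\mu^2\theta^2)$. Every sequence drawn from the classes $\mathcal X$ has the same limiting parameters. Choosing a nearly worst sequence and letting $\alpha\downarrow1$, the AGDP hypothesis gives KL-privacy at level $\mu+o(1)$ on $\mathcal X$. Theorems 2 and 3(a) then give the frontier.

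By [YD, Theorem 2 and Proposition 1], $\mu_\beta^2$ is the limiting maximum of their variance function over the added point. Evaluating that function in the direction $(u_j+u_{k+1})/\sqrt2$ gives
$$\theta^2\mu_\beta^2\ge\frac{K_j}8+\frac{\beta-H_j}{4\Delta_j}.$$
Since $\Delta_jK_j\le H_j$, we obtain $1+4\mu_\beta^2\theta^2/K_j\ge\beta/H_j+1/2$. Theorem 2 now gives the stated error. ∎

## 5. Proof of Theorem 4

### 5.1 Lower bound

The bound $1/(1+4\kappa)$ comes from Theorem 1. For the other, let $X$ consist of $m=\lceil g\rceil$ copies of a uniformly random unit vector $v$. Group privacy for zCDP [BS] bounds the KL divergence from the output on the empty dataset by $m^2\mu^2/2$. This also bounds the mutual information between $v$ and the output direction $y$.

For fixed $y$, the variable $\langle v,y\rangle$ has density $c_p(1-t^2)^{(p-3)/2}$, with $2c_p\le\sqrt p$. The Donsker–Varadhan inequality therefore gives
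$$\frac{p-3}2\,\mathbb E[-\log\ell]\le\frac{m^2\mu^2}2+\log\sqrt p.$$
By Jensen's inequality, $\mathbb E\ell\ge e^{-\kappa}-o(1)$.

### 5.2 An exponential family on the sphere

Fix $0<s<s(\kappa)$, and put $L=\log(1+s)$, $B^2=s/L$ and $d=p-2$. Constants may depend on $s$ and $\kappa$.

For $y$ uniform on the sphere, $\vartheta=\arcsin|\langle y,u\rangle|$ has density proportional to $\cos^d\vartheta$. Define $r(\vartheta)=\sqrt{-2\log\cos\vartheta}$. Then
$$r'(\vartheta)^2=\frac{e^{r^2}-1}{r^2}=\int_0^1e^{tr^2}dt.$$
So $\log r'$ is an increasing convex function of $r$. Let $\vartheta_*$ be the angle where $r^2=L$. At this angle $r'=B$.

Let $f$ be the even function on $[-1,1]$ with $f(\sin\vartheta)=r(\vartheta)$ for $0\le\vartheta\le\vartheta_*$, continued along its tangent line beyond $\sin\vartheta_*$. Put $\eta(\vartheta)=f(\sin\vartheta)$. The construction gives these properties:

- $f$ is convex, $0\le\eta'\le B$, and $\eta'$ is Lipschitz.
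- As a function of $r$, $\eta$ is concave with slope in $[0,1]$.
- $\chi:=\eta'(\vartheta)\tan\vartheta=\sin\vartheta\,f'(\sin\vartheta)$ is an increasing Lipschitz function of $r$.

For $t\in\mathbb R$, let $Q_{t,u}$ have density $\exp(t\sqrt d\,f(\langle y,u\rangle)-\Psi(t))$ with respect to the uniform law. Under $Q_{t,u}$, the variable $r\ge0$ has density proportional to
$$\exp\big(-dr^2/2+t\sqrt d\,\eta-\log r'\big).\tag{4}$$
This law is stochastically increasing in $t$. For $t\ge0$ it is $d$-strongly log-concave. By the Bakry–Émery criterion, 1-Lipschitz functions of $r$ are then sub-Gaussian with variance proxy $1/d$. For $t<0$, $r$ is stochastically smaller than $|N(0,1/d)|$, and $0\le\eta\le r$. In both cases,
$$\Psi''(t)=d\operatorname{Var}_t\eta\le1.\tag{5}$$

For $t\ge0$, let $\rho$ be the density of $\vartheta$. Then $\rho'=(t\sqrt d\,\eta'-d\tan\vartheta)\rho$ and $\rho(0)\le C\sqrt d$. Integration by parts gives
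$$d\,\mathbb E_t\chi=t\sqrt d\,\mathbb E_t\eta'^2+\mathbb E_t\eta''+\rho(0)\le\sqrt d\,(B^2t+C).$$
Use concentration for $t\ge0$ and monotonicity for $t<0$. For all $b\ge0$ and all real $t$, we obtain
$$\log\mathbb E_t\,e^{b\sqrt d\,\chi}\le b(B^2t_++C)+Cb^2.\tag{6}$$

**Lemma 4.** *Let $t,t'\ge0$, and let $u,u'$ be at angle $\varphi\le1$. If $|t-t'|$ and $t'\varphi$ are bounded, then uniformly in $\alpha>1$,*
$$D_\alpha(Q_{t,u}\|Q_{t',u'})\le\frac\alpha2\big[(t-t')^2+B^2t'^2\varphi^2+O(\varphi)\big].$$

*Proof.* Put $t_\alpha=t'+\alpha(t-t')$. Then
$$(\alpha-1)D_\alpha=\big[\Psi(t_\alpha)-\alpha\Psi(t)+(\alpha-1)\Psi(t')\big]+\log\mathbb E_{t_\alpha,u}\,e^{(\alpha-1)t'\sqrt d\,[f(\langle y,u\rangle)-f(\langle y,u'\rangle)]}.$$
By (5), the first bracket is at most $\alpha(\alpha-1)(t-t')^2/2$.

Write $u'=u\cos\varphi+w\sin\varphi$, with $w$ a unit vector orthogonal to $u$. Convexity of $f$ gives
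$$f(\langle y,u\rangle)-f(\langle y,u'\rangle)\le\tfrac12\varphi^2\chi-\sin\varphi\,f'(\langle y,u\rangle)\langle y,w\rangle.$$
Given $\langle y,u\rangle$, the variable $\langle y,w\rangle$ is centred and sub-Gaussian with variance proxy $\cos^2\vartheta/d$. Since $|f'|\cos\vartheta=\eta'\le B$, averaging over it contributes at most $(\alpha-1)^2B^2t'^2\varphi^2/2$ to the logarithm.

Now apply (6) with $b=(\alpha-1)t'\varphi^2/2$ and $(t_\alpha)_+\le t'+C\alpha$. This contributes at most $(\alpha-1)[B^2t'^2\varphi^2/2+O(\alpha\varphi)]$. Adding the three bounds proves the lemma. ∎

### 5.3 The mechanism

Output the line through $y\sim Q_{t,u_1}$, where
$$t=b_0\,(\operatorname{gap}X-p^{1/4})_+,\qquad b_0=\mu\sqrt{L/\kappa}.$$

**Privacy.** Let $S'=S+xx^\top$. If both values of $t$ vanish, both outputs are uniform. Otherwise both gaps exceed $p^{1/4}-1$, so the angle $\varphi$ between the leading eigenvectors is $o(1)$.

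Put $a=\langle x,u_1\rangle^2$. By (2),
$$\max(\operatorname{gap}X,\operatorname{gap}X')\,\varphi\le\sqrt{a(1-a)}+o(1).$$
By Courant–Fischer,
$$0\le\lambda_1'-\lambda_1\le\langle x,u_1'\rangle^2=a+o(1),\qquad0\le\lambda_2'-\lambda_2\le1-a.$$
So the gap changes by at most $\max(a,1-a)+o(1)$. Lemma 4 gives, in either order and for all $\alpha>1$,
$$D_\alpha\le\frac{\alpha\mu^2}{2\kappa}\Big(\max_{0\le a\le1}\big[a^2L+a(1-a)s\big]+o(1)\Big).$$
Since $s<s(\kappa)$, this is at most $\alpha\mu^2/2$ for large $p$.

**Accuracy.** If $\operatorname{gap}X\ge g$, then $t/\sqrt d\ge\sqrt L-o(1)$. On $[0,\sqrt L]$, the logarithm of (4) has derivative $t\sqrt d-dr+O(1)$. So its mode is at least $\sqrt L-o(1)$. By strong log-concavity, $r\ge\sqrt L-o(1)$ with probability tending to one.

Since $\ell=e^{-r^2}$, the risk is at most $1/(1+s)+o(1)$. Now let $s\uparrow s(\kappa)$.

Finally, the maximum defining $s(\kappa)$ is attained at $a=1$ exactly when $s\le2\log(1+s)$. In that case $1+s(\kappa)=e^\kappa$. ∎

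## 6. Proof of Theorem 5

Put $a=p/(n\mu^2)$, $\mathcal I=\lambda^2/(1+\lambda)$ and $e_c=2\Phi(c)-1$. Let $\psi$ be clipping to $[-c,c]$, and let $\bar\psi(\xi)=\xi-\psi(\xi)$. The equation for $c$ says $\mathbb E|\bar\psi|=ac$. Gaussian integration by parts gives
$$e_c=\mathbb E\,\xi\psi=\mathbb E\psi^2+ac^2.\tag{7}$$
The equation for $c$ also gives $e_c\asymp1/(1+a)$. Since $a\ge1/n$, it gives $c^2/\mathbb E\psi^2=O(1+c^2)=O(\log n)$. The claimed risk is
$$\varepsilon^2:=\frac p{n\mathcal Ie_c}\asymp\frac pn+\Big(\frac p{n\mu}\Big)^2\to0.$$

### 6.1 Lower bound under KL-privacy

Let $v$ be uniform on the sphere. Put
$$\xi_i=\langle x_i,v\rangle/\sqrt{1+\lambda},\qquad z_i=(I-vv^\top)x_i.$$
Given $v$, these are independent standard Gaussians in $\mathbb R$ and in $v^\perp$. The spherical gradient of the log-likelihood in $v$ is $\sqrt{\mathcal I}\sum_i\xi_iz_i$.

Let $q=\mathbb E\,v^\top\hat Pv$ and $F=(I-vv^\top)\hat Pv$, so that $\|F\|_{L^2}^2\le q(1-q)$. As a vector field on the sphere, $F$ has divergence $1-p\,v^\top\hat Pv$. Integration by parts gives
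$$pq-1=\sqrt{\mathcal I}\;\mathbb E\Big\langle F,\sum_i\xi_iz_i\Big\rangle.\tag{8}$$

We split $\xi_i=\psi(\xi_i)+\bar\psi(\xi_i)$. Put $W=\sum_i\psi(\xi_i)z_i$, so that $\|W\|_{L^2}^2=n(p-1)\mathbb E\psi^2$. Decompose $F=bW+F'$ orthogonally in $L^2$, with $b\in\mathbb R$. The $\psi$ part satisfies
$$\mathbb E\langle F,W\rangle\le\sqrt{np\,\mathbb E\psi^2}\;\|bW\|_{L^2}.\tag{9}$$

For the $\bar\psi$ part, condition on $\mathcal G=(v,\xi_1,\dots,\xi_n)$. The vector
$$F_i=F-b\sum_{j\ne i}\psi(\xi_j)z_j=F'+b\psi(\xi_i)z_i$$
depends on $z_i$ only through $\hat P$. Moreover, $F-F_i$ is conditionally independent of $z_i$. Lemma 1 applied to $F_i$ gives
$$\big|\mathbb E[\langle z_i,F\rangle\mid\mathcal G]\big|\le\mu\Big(\mathbb E[\|F'\|^2\mid\mathcal G]^{1/2}+|b|c\sqrt p\Big).$$
Here $|b|c\sqrt p=O(\sqrt{\log n/n})\,\|F\|_{L^2}$. Multiply by $|\bar\psi(\xi_i)|$, sum over $i$, and use $\|\sum_i|\bar\psi(\xi_i)|\|_{L^2}\le nac+\sqrt n$:
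$$\mathbb E\Big\langle F,\sum_i\bar\psi(\xi_i)z_i\Big\rangle\le\big(\sqrt{np\,ac^2}+\mu\sqrt n\big)\big(\|F'\|_{L^2}+o(1)\|F\|_{L^2}\big).\tag{10}$$
We have $\mu\sqrt n=o(\sqrt{npe_c})$, because $\mu^2/(pe_c)\asymp\mu^2/p+1/n$.

Add (9) and (10), and apply Cauchy–Schwarz with (7). Then (8) becomes
$$pq-1\le(1+o(1))\sqrt{\mathcal Inpe_c\,q(1-q)}.$$
If $1-q<\varepsilon^2$, then $q\to1$, and this inequality forces $1-q\ge(1-o(1))\varepsilon^2$. This proves the lower bound.

### 6.2 Upper bound under GDP

The numbers $n,p,\lambda,\mu$ are fixed parameters of the mechanism. Send each point independently to batch 1 with probability $f=\varepsilon^{1/6}$, and otherwise to batch 2.

**Stage 1.** Let $N(w)$ count the points of batch 1 with $|\langle x,w\rangle|\ge1$. Sample a unit vector $w$ with density proportional to $e^{\mu N(w)/2}$.

**Stage 2.** Choose $R^2=(1+o(1))p$ so that, under the model, $\max_i\|x_i\|\le R$ with probability at least $1-n^{-2}$. This is possible because $\log n=o(p)$. Let $\operatorname{clip}_R$ be projection onto the ball of radius $R$. With $G\sim N(0,I_p)$, release
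$$Y=\sum_{x\in\text{batch 2}}\psi\Big(\frac{\langle x,w\rangle}{\sqrt{1+\lambda}}\Big)\operatorname{clip}_R\big((I-ww^\top)x\big)+\frac{cR}\mu G.$$
Output the line through $\hat v=w+Y/\big(n(1-f)\sqrt{\mathcal I}\,e_c\big)$.

**Privacy.** Adding a point raises each $N(w)$ by $0$ or $1$, so stage 1 is purely $(\mu/2)$-differentially private. This implies $\mu$-GDP, because the Gaussian trade-off curve is convex and $\Phi(-\mu/2)\le1/(1+e^{\mu/2})$. Stage 2 is a $\mu$-GDP Gaussian mechanism given $w$. Each point enters only one stage, so the whole mechanism is $\mu$-GDP.

**Accuracy of stage 1.** Put $\cos\varphi=\langle v,w\rangle$. We use three facts.

- For fixed $w$, we have $\mathbb EN(v)-\mathbb EN(w)\asymp nf\sin^2\varphi$.
- Complements of slabs have VC dimension $O(p)$. So $\sup_w|N(w)-\mathbb EN(w)|=O(\sqrt{np})$ in $L^3$.
- The cap of radius $\varepsilon$ around $v$ has measure at least $(\varepsilon/C)^p$. So, with probability at least $1-e^{-t}$, the sampled score is at least the minimum score on that cap minus $(2/\mu)(p\log(C/\varepsilon)+t)$.

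Together these give, in $L^3$,
$$\sin^2\varphi=O\Big(\varepsilon^2+\frac{\sqrt{p/n}}f+\frac{p\log(1/\varepsilon)}{n\mu f}\Big)=O\big(\varepsilon^{5/6}\log(1/\varepsilon)\big).$$
Hence $\mathbb E\sin^6\varphi=o(\varepsilon^2)$.

**Accuracy of stage 2.** Removing $\operatorname{clip}_R$ changes the risk by at most $n^{-2}$. Condition on the split and on $w$, and put $v_\perp=(I-ww^\top)v$. The loss is at most
$$\|v-\hat v\cos\varphi\|^2=\Big\|v_\perp-\frac{Y\cos\varphi}{n(1-f)\sqrt{\mathcal I}\,e_c}\Big\|^2.\tag{11}$$

By Gaussian integration by parts, each summand of $Y$ has mean
$$\sqrt{\mathcal I}\,(2\Phi(ct)-1)\cos\varphi\;v_\perp,\qquad t^2=\frac{1+\lambda}{1+\lambda\cos^2\varphi}.$$
Concavity of $\Phi$ on $[0,\infty)$ gives $1\le(2\Phi(ct)-1)/e_c\le t=1+O(\sin^2\varphi)$. The size of batch 2 has relative variance $O(1/n)$. So the expected squared bias in (11) is $O(\mathbb E\sin^6\varphi+1/n)=o(\varepsilon^2)$.

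The coordinates of $x$ orthogonal to $v$ and $w$ are independent of $\langle x,w\rangle$, whose variance is at most $1+\lambda$. So each summand has second moment at most
$$p\,\mathbb E\psi^2+c^2(1+\lambda)=(1+o(1))\,p\,\mathbb E\psi^2.$$
The added noise has second moment $c^2R^2p/\mu^2=(1+o(1))np\,ac^2$. By (7), the conditional variance of $Y$ is at most $(1+o(1))npe_c$. The variance term in (11) is therefore at most $(1+o(1))p/(n\mathcal Ie_c)=(1+o(1))\varepsilon^2$. ∎
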